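\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\aF}{\mathfrak{a}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\charac}{\operatorname{char}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
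\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Graded components of local cohomology modules]{Graded components of local cohomology modules: arbitrary base rings, arbitrary gradings and all regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any commutative ring and let $R=A[X_1,\ldots,X_m]$ be graded by a finitely generated abelian group, with $A$ in degree zero. We divide the grading group into finitely many explicit blocks, independent of $A$. For every finitely generated homogeneous ideal $I$, two components of $H^i_I(R)$ with degrees in the same block are each a direct summand of a finite direct sum of copies of the other. We then prove that local cohomology with respect to an arbitrary homogeneous ideal is tame over \emph{every} graded regular domain, including ramified rings of mixed characteristic. The associated primes of the components stabilize in the unramified case, and we show that they need not do so in the ramified case. We also compute Bass numbers, and we treat toric rings and hypersurfaces.
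\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a $\ZZ$-graded module \emph{tame} if its components of degree $n\ll 0$ are all zero or all non-zero, and the same holds for $n\gg 0$. Brodmann and Hellus \cite{BrH} asked whether $H^i_{S_+}(N)$ is tame whenever $N$ is a finitely generated graded module over a standard graded Noetherian ring $S$. Cutkosky and Herzog \cite{CH} showed that it need not be, and the non-vanishing degrees may even fail to be eventually periodic \cite{CCHS}.

Puthenpurakal \cite{P1} discovered that polynomial rings behave much better, and do so for all homogeneous ideals. Let $A$ be a regular $\QQ$-algebra and give $R=A[X_1,\ldots,X_m]$ the standard grading. He proved that the vanishing of $H^i_I(R)_n$ depends only on which of the ranges $n\leq -m$, $-m<n<0$, $n\geq 0$ contains $n$. He obtained similar statements for Bass numbers, associated primes and injective dimension. Later papers treat Noetherian $\QQ$-algebras \cite{PR1}, regular rings of characteristic $p$ \cite{P2}, the standard bigrading in characteristic zero \cite{BPRS}, and the fine grading over regular rings containing a field \cite{PR2,Is}. In mixed characteristic the results known to us concern ideals generated by scalar multiples of monomials, over certain Dedekind domains; see \cite{IP}. Moreover Ma \cite{Ma} has shown that the classical finiteness theorems for local cohomology fail over ramified regular rings, so arguments resting on them cannot cover all regular rings.

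We show here that rigidity needs no hypothesis on the base ring or on the grading, and that tameness is a property of all graded regular domains.

\begin{s}\label{std}
\emph{Standard Assumption:} $A$ is a commutative ring, not necessarily Noetherian. $G$ is an abelian group generated by elements $w_1,\ldots,w_m$, where $m \geq 1$. The ring $R=A[X_1,\ldots,X_m]$ is $G$-graded by $\deg A=0$ and $\deg X_i=w_i$. We fix a finitely generated homogeneous ideal $I$ and an integer $i$, and put $M=H^i_I(R)=\bigoplus_{d\in G}M_d$. Local cohomology always means \v{C}ech cohomology on a finite set of generators; over a Noetherian ring this is the usual notion. The \emph{standard grading} is the case $G=\ZZ$, $w_1=\cdots=w_m=1$.
\end{s}

\begin{s}\label{blocks}
\emph{Blocks:} For $a\in\ZZ^m$ write $w(a)=\sum a_iw_i$. Put $\ZZ_+=\NN=\{0,1,\ldots\}$, $\ZZ_-=\{-1,-2,\ldots\}$ and $\ZZ_*=\ZZ$. For $\sigma\in\{+,-,*\}^m$ set
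\[
\ZZ_\sigma=\prod_{i=1}^m\ZZ_{\sigma_i},\qquad C_\sigma=w(\ZZ_\sigma),\qquad G_\sigma=\sum_{\sigma_i=*}\ZZ w_i .
\]
Let $\ov{G}_\sigma$ be the group of elements of $G$ having finite order modulo $G_\sigma$. Since $C_\sigma+G_\sigma=C_\sigma$ and $\ov{G}_\sigma/G_\sigma$ is finite, the family
\[
\C(w)=\{\,C_\sigma+\tau \mid \sigma\in\{+,-,*\}^m,\ \tau\in\ov{G}_\sigma\,\}
\]
is \emph{finite}. Each member is a translate of a finitely generated submonoid that generates $G$ as a group. We write $d\preceq e$ if every member of $\C(w)$ that contains $d$ also contains $e$. The equivalence classes of this preorder are the \emph{blocks}.
\end{s}

Our results are the following.

\textbf{I} (\textit{Rigidity:}) The components in one block determine each other up to direct summands.

\begin{theorem}\label{rigid}
(with hypotheses as in \ref{std}). If $d\preceq e$, then the $A$-module $M_d$ is isomorphic to a direct summand of $M_e^{\oplus t}$. The integer $t$ depends only on $w$, $d$ and $e$.

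Consequently the annihilator, the support, the associated primes, and the injective, projective and flat dimensions of $M_d$ are constant on each block.
\end{theorem}

For the standard grading $\C(w)$ consists of $\NN$, $-m-\NN$ and $\ZZ$. This gives:

\begin{corollary}\label{rigid-std}
(with hypotheses as in \ref{std}). Assume the grading is standard. Then $M_d$ is a direct summand of a finite direct sum of copies of $M_e$ in each of these cases:
\begin{enumerate}[\rm (a)]
\item $d,e\geq 0$;
\item $d,e\leq -m$;
\item $-m<d<0$, and $e$ is arbitrary.
\end{enumerate}
In particular $M$ is tame, and $M=0$ if and only if $M_0=M_{-m}=0$.
\end{corollary}

\textbf{II} (\textit{Tameness for regular rings:}) A graded regular ring need not be a polynomial ring over its degree zero part, and that part may be singular. A Noetherian $\ZZ^r$-graded ring $B$ is a finitely generated $B_0$-algebra \cite{GY}. If $B$ is regular, it is a finite product of graded regular domains, and we may replace $\ZZ^r$ by the subgroup generated by the degrees that occur. So the next theorem applies to every $\ZZ^r$-graded regular ring, one factor at a time.

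\begin{theorem}\label{tame}
Let $B$ be a $\ZZ^r$-graded Noetherian regular domain. Suppose it is generated over $B_0$ by non-zero homogeneous elements whose degrees $u_1,\ldots,u_n$ generate $\ZZ^r$. There is a finite family $\C'$ of translates of finitely generated submonoids of $\ZZ^r$, depending only on $u_1,\ldots,u_n$, with the following property. If every member of $\C'$ that contains $d$ also contains $e$, then
\[
\Supp_{B_0}H^i_I(B)_d\ \subseteq\ \Supp_{B_0}H^i_I(B)_e
\]
for every homogeneous ideal $I$ and every $i$.

If $r=1$, the support of $H^i_I(B)_d$ is constant for $d\gg0$ and constant for $d\ll0$, with bounds depending only on $u_1,\ldots,u_n$. In particular $H^i_I(B)$ is tame.
\end{theorem}

\textbf{III} (\textit{Associated primes:}) For associated primes, ramification does matter.

\begin{theorem}\label{ass}
\begin{enumerate}[\rm (1)]
\item Let $B,d,e$ be as in Theorem \ref{tame}. Assume that $B$ is $\NN^r$-graded, or that each localization of $B$ at a homogeneous prime is equicharacteristic or unramified. Then
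\[
\Ass_{B_0}H^i_I(B)_d\subseteq\Ass_{B_0}H^i_I(B)_e .
\]
\item There are a $\ZZ$-graded regular domain $B$ and a homogeneous ideal $I$ such that infinitely many different sets occur as $\Ass_{B_0}H^6_I(B)_d$.
\end{enumerate}
\end{theorem}

\textbf{IV} (\textit{Infinite generation:}) One finitely generated component forces $M$ to have the simplest possible shape. Put $\HH=H^m_{(X_1,\ldots,X_m)}(R)$.

\begin{theorem}\label{inf-gen}
(with hypotheses as in \ref{std}). Assume the grading is standard and $m\geq2$. If some $M_c$ is a finitely generated $A$-module (for instance zero), then
\[
M\cong (R\otimes_AM_0)\oplus(\HH\otimes_AM_{-m})
\]
as graded $R$-modules, where $M_0$ and $M_{-m}$ are placed in degree zero.
\end{theorem}

\textbf{V} (\textit{Bass numbers:}) Let $A$ be Noetherian, fix a prime $\p$ of $A$ and $j\geq0$, and write $\mu(d)=\dim_{k(\p)}\Ext^j_{A_\p}(k(\p),(M_d)_\p)$. In the setting of \cite{P1}, this function, when finite, was shown to be polynomial for $d\gg0$ and for $d\ll0$. We determine it.

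\begin{theorem}\label{bass}
(with hypotheses as in \ref{std}). Assume $A$ is Noetherian, the grading is standard and $m\geq2$. Then either $\mu(d)$ is infinite for all $d\in\ZZ$, or
\[
\mu(d)=\begin{cases}
\binom{d+m-1}{m-1}\,\mu(0)&\text{if } d\geq0,\\
0&\text{if } -m<d<0,\\
\binom{-d-1}{m-1}\,\mu(-m)&\text{if } d\leq-m.
\end{cases}
\]
\end{theorem}

In the second alternative $\mu(0)$ or $\mu(-m)$ may be infinite; see Example \ref{ex-bass}. The possibility that all $\mu(d)$ are finite and non-zero, which appears in the classification in \cite{P1}, thus never occurs for $m\geq2$.

\textbf{VI} (\textit{Growth of Bass numbers:}) For a general grading, finite Bass numbers count lattice points.

\begin{theorem}\label{growth}
(with hypotheses as in \ref{std}). Assume $A$ is Noetherian and $\mu(d)<\infty$. Then there are finitely many pairs $(\sigma^\nu,\tau_\nu)$, with $\tau_\nu\in\ov{G}_{\sigma^\nu}$ and with repetitions allowed, such that
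\[
\mu(e)=\sum_\nu\#\{\,c\in\ZZ_{\sigma^\nu}\mid w(c)+\tau_\nu=e\,\}<\infty\qquad\text{for all } e\preceq d .
\]
\end{theorem}

So on each block $\mu$ is either always infinite or a finite sum of shifted vector partition functions. For $G=\ZZ^r$ such functions are piecewise quasi-polynomial \cite{St}.

\textbf{VII} (\textit{Toric rings and hypersurfaces:}) The method also reaches two classes of singular rings. A \emph{semilinear} set is a finite union of translates of finitely generated submonoids. Semilinear subsets of $\ZZ$ are eventually periodic in both directions.

\begin{theorem}\label{singular}
Let $A$ be any commutative ring.
\begin{enumerate}[\rm (1)]
\item Let $L\subseteq\ZZ^m$ be a subgroup, and grade the toric ring $T=A[\NN^m\cap L]$ by a homomorphism $\gamma\colon L\rt\ZZ^r$. There is a finite partition of $\ZZ^r$ into semilinear sets, depending only on $L$ and $\gamma$, with the following property. If $I$ is a finitely generated homogeneous ideal and $d,e$ lie in the same part, then $H^i_I(T)_d$ is a direct summand of a finite direct sum of copies of $H^i_I(T)_e$.
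\item Let $R=A[X_1,\ldots,X_m]$ be standard graded and let $f\in R$ be a homogeneous non-zero-divisor. Then $H^i_I(R/fR)$ is tame for every finitely generated homogeneous ideal $I$.
\end{enumerate}
\end{theorem}

\emph{Techniques and earlier ideas:} The proofs have three ingredients. They use neither holonomicity nor Frobenius.

(a) We work with modules over the ring $\D$ of differential operators of $\ZZ[X_1,\ldots,X_m]$, with divided powers. Local cohomology modules are Eulerian in the sense that Ma and Zhang \cite{MZ} introduced over a field.

(b) For $d\preceq e$ we find operators $P_j,Q_j\in\D$ such that $\sum P_jQ_j$ factors the identity of $M_d$ through copies of $M_e$ (Theorem \ref{key}). Over an algebraically closed field of characteristic zero, this is essentially the translation principle of Musson and Van den Bergh \cite{MV} for torus invariants of differential operators, and our preorder is modelled on theirs. For the standard grading it is closely related to the $D$-affinity of projective space \cite{BB,Ha,Hu}. The point here is that the same finite combinatorics governs all gradings over $\ZZ$, with no exceptional primes. The reason is that the characteristic $p$ points of the ring of integer-valued polynomials are $p$-adic integers, and so are again elements of a field of characteristic zero.

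(c) After completion, a ramified graded regular ring is a hypersurface $S/gS$ with $\deg g=0$, where $\D$ acts on $S$. The action does not descend to $S/gS$. However, it preserves $g$-power torsion and infinite $g$-divisibility, and this suffices to detect vanishing. Studying a hypersurface through the kernel and cokernel of its equation on the ambient local cohomology is the approach of \cite{HNB} and \cite{Ma}. The example in Theorem \ref{ass}(2) is a graded version of Ma's construction, applied to Katzman's hypersurface \cite{Ka}.

\section{Preliminaries}

\begin{s}\label{D}
\textbf{Differential operators:} For $\beta\in\NN^m$ define $\partial^{[\beta]}$ on $\ZZ[X_1,\ldots,X_m]$ by $\partial^{[\beta]}X^c=\binom{c}{\beta}X^{c-\beta}$, in multi-index notation. The operators $X^\alpha\partial^{[\beta]}$ form a $\ZZ$-basis of a ring $\D$, and so do the operators $\partial^{[\beta]}X^\alpha$. The defining relations of $\D$ are $\partial^{[0]}=1$, $X_iX_j=X_jX_i$ and
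\begin{equation}\label{rel}
\partial^{[\beta]}\partial^{[\gamma]}=\binom{\beta+\gamma}{\beta}\partial^{[\beta+\gamma]},\qquad
\partial^{[\beta]}X_i=X_i\partial^{[\beta]}+\partial^{[\beta-\epsilon_i]} .
\end{equation}
Here $\epsilon_i$ is the $i$th unit vector, and the last term is omitted if $\beta_i=0$. We grade $\D$ by $\deg X_i=w_i$ and $\deg\partial^{[\beta]}=-w(\beta)$. An identity in $\D$ may be checked on the monomials $X^c$, $c\in\NN^m$.
\end{s}

\begin{s}\label{Int}
\textbf{Integer-valued polynomials:} Let $\Int$ be the ring of polynomials in $\QQ[\theta_1,\ldots,\theta_m]$ taking integer values on $\ZZ^m$. It has the $\ZZ$-basis $\binom{\theta}{\beta}$, $\beta\in\NN^m$. We identify $F\in\Int$ with the operator $X^c\mapsto F(c)X^c$. Since $\binom{\theta}{\beta}=X^\beta\partial^{[\beta]}$, this makes $\Int$ a commutative subring of $\D$, contained in degree zero.

Let $k$ be a field. Put $\Lambda_k=k$ if $\charac k=0$, and $\Lambda_k=\ZZ_p$ if $\charac k=p$. In both cases $\Lambda_k$ is a domain containing $\ZZ$. For $a\in\Lambda_k^m$ and $F\in\Int$ we have $F(a)\in\Lambda_k$. We write $F[a]$ for its image in $k$, which in the second case is its residue modulo $p$.
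\end{s}

The next lemma is classical; see \cite{CC}.

\begin{lemma}\label{points}
Every ring homomorphism $\Int\rt k$ has the form $F\mapsto F[a]$ for a unique $a\in\Lambda_k^m$. In particular, if $c\neq c'$ in $\Lambda_k$, then $\binom{c}{n}$ and $\binom{c'}{n}$ have different images in $k$ for some $n\geq1$.
\end{lemma}

\begin{proof}
In characteristic zero this holds because $\Int\otimes\QQ=\QQ[\theta_1,\ldots,\theta_m]$. Let $\charac k=p$. If all $\beta_i<p^h$, then by Lucas' theorem $\binom{a}{\beta}$ modulo $p$ depends only on $a$ modulo $p^h$. The matrix $\big(\binom{\alpha}{\beta}\big)$, indexed by $\alpha,\beta\in\{0,\ldots,p^h-1\}^m$, is unitriangular. So these $\binom{\theta}{\beta}$ give a basis of the ring of functions $(\ZZ/p^h)^m\rt\FF_p$, and $\Int/p\Int$ is the union of these rings. A homomorphism to a field restricts on each of them to evaluation at a unique point. These points are compatible, and they define $a\in\ZZ_p^m$. The last assertion is the uniqueness for $m=1$.
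\end{proof}

\begin{s}\label{type}
\textbf{Types:} The \emph{type} $\sigma(a)\in\{+,-,*\}^m$ of $a\in\Lambda_k^m$ has $i$th entry $+$ if $a_i\in\ZZ_+$, entry $-$ if $a_i\in\ZZ_-$, and entry $*$ if $a_i\notin\ZZ$. We say that $a$ \emph{lies over} $d\in G$ if $\sum_i\ell(w_i)a_i=\ell(d)$ for all $\ell\in\Hom(G,\ZZ)$.
\end{s}

\begin{lemma}\label{link}
Let $a\in\Lambda_k^m$ lie over $d$. Put $\sigma=\sigma(a)$ and $\tau=d-\sum_{\sigma_i\neq*}a_iw_i$. Then $\tau\in\ov{G}_\sigma$, and for each $e\in G$ there is a bijection between
\[
\{\,b\in\ZZ^m\mid w(b)=e-d,\ \sigma(a+b)=\sigma\,\}\quad\text{and}\quad\{\,c\in\ZZ_\sigma\mid w(c)+\tau=e\,\}.
\]
If $d\preceq e$, these sets are non-empty.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $\Lambda_k$. By hypothesis $d\otimes1=\sum w_i\otimes a_i$ in $G\otimes K$. Hence $\tau$ maps to zero in $(G/G_\sigma)\otimes K$. As $\charac K=0$, we get $\tau\in\ov{G}_\sigma$.

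The bijection is given by $c_i=a_i+b_i$ for $\sigma_i\neq*$ and $c_i=b_i$ for $\sigma_i=*$. Taking $e=d$ and $b=0$ shows that $d\in C_\sigma+\tau$. So if $d\preceq e$, then $e\in C_\sigma+\tau$, which says that the second set is non-empty.
\end{proof}

\begin{lemma}\label{shift}
Let $a\in\Lambda_k^m$ and $b\in\ZZ^m$ satisfy $\sigma(a+b)=\sigma(a)$. Then there are $F\in\Int$ with $F[a]\neq0$, and $P,Q\in\D$ of degrees $-w(b)$ and $w(b)$, such that
\[
PQ=F(\theta)^2,\qquad QP=F(\theta-b)^2,
\]
and $H(\theta)Q=QH(\theta+b)$, $H(\theta)P=PH(\theta-b)$ for all $H\in\Int$.
\end{lemma}

\begin{proof}
Let $W$ be the finite set of pairs $(i,j)$, with $1\leq i\leq m$ and $j\in\ZZ$, such that exactly one of $j$ and $j+b_i$ is negative. Since $\sigma(a+b)=\sigma(a)$, we have $a_i-j\neq0$ for $(i,j)\in W$. By Lemma \ref{points} there is $n_{ij}\geq1$ such that $\binom{a_i-j}{n_{ij}}$ is non-zero in $k$. Set
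\[
F=\prod_{(i,j)\in W}\binom{\theta_i-j}{n_{ij}} .
\]
Then $F[a]\neq0$. Also $F(c)=0$ whenever $c\in\ZZ^m$ and exactly one of $c$ and $c+b$ lies in $\NN^m$. We may therefore define operators on $\ZZ[X_1,\ldots,X_m]$ by
\[
Q(X^c)=F(c)X^{c+b},\qquad P(X^c)=F(c-b)X^{c-b}.
\]
They satisfy the stated identities, and it remains to see that they lie in $\D$.

Write $F=\sum_\beta f_\beta\binom{\theta}{\beta}$. The integer $f_\beta$ is an integral combination of the values $F(\alpha)$ with $0\leq\alpha\leq\beta$. If $\beta+b\notin\NN^m$, then $\alpha+b\notin\NN^m$ for all such $\alpha$, and so $f_\beta=0$. Thus $Q=\sum f_\beta X^{\beta+b}\partial^{[\beta]}\in\D$. The same argument, applied to $F(\theta-b)$ and $-b$, shows that $P\in\D$.
\end{proof}

\section{Eulerian modules}

For $\ell\in\Hom(G,\ZZ)$ put $\theta_\ell=\sum_i\ell(w_i)\theta_i\in\Int$.

\begin{definition}
A $G$-graded $\D$-module $N$ is \emph{Eulerian} if $\binom{\theta_\ell}{n}$ acts on $N_d$ as multiplication by $\binom{\ell(d)}{n}$, for all $d$, $\ell$ and $n \geq 0$.
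\end{definition}

Equivalently, the series $\Psi_\ell=\sum_n\binom{\theta_\ell}{n}\xi^n\in\D[[\xi]]$ acts on $N_d$ as $(1+\xi)^{\ell(d)}$. Checking on monomials, we find
\begin{equation}\label{Psi}
\Psi_\ell=\sum_{\beta\in\NN^m}\ \prod_{i=1}^m\big((1+\xi)^{\ell(w_i)}-1\big)^{\beta_i}\,X^\beta\partial^{[\beta]} .
\end{equation}

\begin{s}\label{functor}
Graded submodules, graded quotients and direct sums of Eulerian modules are Eulerian. Suppose that $N$ is Eulerian and that each $N_d$ is an $A$-module, with $\D$ acting $A$-linearly. If $\Phi$ is an additive functor on $A$-modules, then $\bigoplus_d\Phi(N_d)$ is Eulerian, by functoriality.
\end{s}

\begin{definition}\label{ring}
An \emph{Eulerian ring} is a commutative $G$-graded $\ZZ[X_1,\ldots,X_m]$-algebra $S$ with a compatible structure of Eulerian $\D$-module, such that
\begin{equation}\label{Leibniz}
\partial^{[\beta]}(su)=\sum_{\gamma\leq\beta}\partial^{[\gamma]}(s)\,\partial^{[\beta-\gamma]}(u)
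\end{equation}
for all $s,u\in S$. An \emph{Eulerian $S$-module} is a graded $S$-module $N$ with a compatible structure of Eulerian $\D$-module, such that \eqref{Leibniz} holds for $s\in S$ and $u\in N$. In both cases, compatible means that the two actions of $X_i$ agree.
\end{definition}

The ring $R$ of \ref{std} is Eulerian. By \eqref{Leibniz}, $\D$ acts $A$-linearly on each Eulerian $R$-module.

\begin{proposition}\label{lc}
Let $N$ be an Eulerian module over an Eulerian ring $S$, and let $J$ be a finitely generated homogeneous ideal of $S$. Then $H^i_J(N)$ is an Eulerian $S$-module for all $i$.
\end{proposition}

\begin{proof}
We show that for homogeneous $f\in S$, the module $N_f$ has a unique structure of Eulerian $S$-module for which $N\rt N_f$ is $\D$-linear. By uniqueness the maps in the \v{C}ech complex are then $\D$-linear, and the result follows.

Let $Y=Y_1,\ldots,Y_m$ be variables, and define $t_S\colon S\rt S[[Y]]$ and $t_N\colon N\rt N[[Y]]$ by $u\mapsto\sum\partial^{[\beta]}(u)Y^\beta$. Rule \eqref{Leibniz} says that $t_S$ is a ring homomorphism and that $t_N$ is semilinear over it. The series $t_S(f)$ has constant term $f$, so it acts bijectively on $N_f[[Y]]$. Hence $t_N$ extends uniquely to a semilinear map $N_f\rt N_f[[Y]]$. Its coefficients define operators $\partial^{[\beta]}$ on $N_f$ satisfying \eqref{Leibniz}. They have the correct degrees, because $t_S(f)$ and its inverse are homogeneous when $\deg Y_i=w_i$.

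The second relation in \eqref{rel} is the case $s=X_i$ of \eqref{Leibniz}. The first says that two maps $N_f\rt N_f[[Y,Y']]$ are equal, namely the composite of two Taylor expansions and the expansion in $Y+Y'$. These maps agree on $N$. They are semilinear over the same homomorphism $S\rt S[[Y,Y']]$, under which $f$ acts bijectively on the target. So they agree on $N_f$.

Finally, by \eqref{Psi}, the map $\Psi_\ell\colon N_f\rt N_f[[\xi]]$ is obtained from the Taylor expansion by substituting $Y_i=((1+\xi)^{\ell(w_i)}-1)X_i$. Since $S$ is Eulerian, this map is semilinear over $s\mapsto(1+\xi)^{\ell(\deg s)}s$. The same is true of $u\mapsto(1+\xi)^{\ell(\deg u)}u$. The two maps agree on $N$, and hence on $N_f$.
\end{proof}

\begin{lemma}\label{order}
Let $N$ be an Eulerian $S$-module and let $P\in\D$. There is $\rho\geq0$ such that for all $g\in S$ and $n\geq0$,
\[
P(g^{n+\rho}N)\subseteq g^nN\qquad\text{and}\qquad P(0:_Ng^n)\subseteq(0:_Ng^{n+\rho}).
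\]
\end{lemma}

\begin{proof}
Let $\rho$ bound $|\beta|$ over the terms $X^\alpha\partial^{[\beta]}$ of $P$. Define operators on $N$ by $P^{(0)}=P$ and $P^{(j+1)}=P^{(j)}g-gP^{(j)}$. By \eqref{Leibniz} each commutator lowers the order, so $P^{(\rho+1)}=0$. The binomial theorem gives
\[
Pg^{n+\rho}=\sum_{j\leq\rho}\binom{n+\rho}{j}g^{n+\rho-j}P^{(j)},\qquad
g^{n+\rho}P=\sum_{j\leq\rho}(-1)^j\binom{n+\rho}{j}P^{(j)}g^{n+\rho-j}.
\]
Both inclusions follow.
\end{proof}

\section{Rigidity}

The following theorem is the basis of all our results.

\begin{theorem}\label{key}
Let $d\preceq e$. There are $P_1,\ldots,P_t\in\D$ of degree $d-e$ and $Q_1,\ldots,Q_t\in\D$ of degree $e-d$ such that $\sum_jP_jQ_j$ acts as the identity on $N_d$ for every Eulerian $\D$-module $N$.
\end{theorem}

\begin{proof}
Let $\aF$ be the ideal of $\Int$ generated by two kinds of elements:
\begin{enumerate}[\rm (i)]
\item the elements $\binom{\theta_\ell}{n}-\binom{\ell(d)}{n}$, for $\ell\in\Hom(G,\ZZ)$ and $n\geq1$;
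\item the products $PQ$ that lie in $\Int$, where $P,Q\in\D$ have degrees $d-e$ and $e-d$.
\end{enumerate}
We claim that $\aF=\Int$. If not, there is a homomorphism from $\Int$ to a field $k$ that kills $\aF$. By Lemma \ref{points} it is evaluation at some $a\in\Lambda_k^m$. It kills the elements (i), so the last assertion of that lemma shows that $a$ lies over $d$.

By Lemma \ref{link} there is $b\in\ZZ^m$ with $w(b)=e-d$ and $\sigma(a+b)=\sigma(a)$. Lemma \ref{shift} now gives an element $PQ=F^2$ of kind (ii) with $F[a]\neq0$. This contradiction proves the claim.

So we can write $1=E+\sum_jH_jP_j'Q_j$, where $E$ lies in the ideal generated by the elements (i), $H_j\in\Int$, and $P'_jQ_j$ is of kind (ii). The operator $E$ kills $N_d$. Take $P_j=H_jP'_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{lc}, $M$ is an Eulerian $R$-module. The maps
\[
M_d\rt M_e^{\oplus t},\quad u\mapsto(Q_ju)_j,\qquad\text{and}\qquad M_e^{\oplus t}\rt M_d,\quad(v_j)_j\mapsto\sum P_jv_j,
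\]
are $A$-linear, and their composite is the identity. Each of the listed invariants is unchanged by taking a non-empty finite direct sum of copies of a module, and is monotone under passing to a direct summand. So each is constant on blocks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid-std}]
If all $\sigma_i$ equal $+$, then $C_\sigma=\NN$. If all equal $-$, then $C_\sigma=-m-\NN$. In both cases $\ov{G}_\sigma=0$. For every other $\sigma$ we have $C_\sigma=\ZZ$. So $d\preceq e$ in the three cases listed, and Theorem \ref{rigid} applies.
\end{proof}

\begin{remark}\label{general}
The same proof applies to every Eulerian $R$-module. Examples are the iterated local cohomology modules $H^{i_1}_{I_1}\cdots H^{i_s}_{I_s}(R\otimes_AL)$, where $L$ is any $A$-module. For the standard grading, another example is $\bigoplus_dH^i(U,\mathcal{O}(d))$, where $U$ is a quasi-compact open subset of $\mathbb{P}^{m-1}_A$. Indeed this module is computed by a truncated \v{C}ech complex of $R$.
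\end{remark}

\begin{remark}
The converse of Theorem \ref{key} holds, so its hypothesis cannot be weakened. Suppose that $C_\sigma+\tau$ contains $d$ but not $e$. Write $\tau=\sum_{\sigma_i=*}c_iw_i$ in $G\otimes\QQ$, and put $c_i=0$ for the other $i$. Let $N$ be the tensor product over $\QQ$ of the modules $\QQ[X_i]$, $\QQ[X_i^{\pm1}]/\QQ[X_i]$ or $X_i^{c_i}\QQ[X_i^{\pm1}]$, according as $\sigma_i$ is $+$, $-$ or $*$. Give $X^{c+a}$ the degree $\tau+w(a)$. Then $N$ is Eulerian, $N_d\neq0$ and $N_e=0$.
\end{remark}

\section{Growth of Bass numbers}

We first count dimensions over a field.

\begin{proposition}\label{count}
Let $N$ be an Eulerian $\D$-module whose components are vector spaces over a field $k$, with $\D$ acting $k$-linearly. Suppose $\dim_kN_d<\infty$. Then there are finitely many pairs $(\sigma^\nu,\tau_\nu)$, with $\tau_\nu\in\ov{G}_{\sigma^\nu}$, such that
\[
\dim_kN_e=\sum_\nu\#\{\,c\in\ZZ_{\sigma^\nu}\mid w(c)+\tau_\nu=e\,\}<\infty\qquad\text{for all } e\preceq d.
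\]
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $e\preceq d$. By Theorem \ref{key}, $N_e$ is finite dimensional. So it is the direct sum of its generalized eigenspaces for the commutative ring $\Int$. By Lemma \ref{points} we may write $N_e=\bigoplus_aN_e(a)$, with $a\in\Lambda_k^m$. Since $N$ is Eulerian, $N_e(a)\neq0$ implies that $a$ lies over $e$.

Call two pairs $(e,a)$ and $(e',a')$ \emph{linked} if there is $b\in\ZZ^m$ with $e'=e+w(b)$, $a'=a+b$ and $\sigma(a')=\sigma(a)$. This is an equivalence relation. Suppose that the pairs are linked and $e,e'\preceq d$. The operators $Q$ and $P$ of Lemma \ref{shift} map $N_e(a)$ to $N_{e'}(a')$ and back. Both composites are invertible, since $F[a]\neq0$. Hence $N_e(a)\cong N_{e'}(a')$.

By Lemma \ref{link}, each pair $(e,a)$ with $e\preceq d$ and $N_e(a)\neq0$ is linked to a pair $(d,a')$. Then $N_d(a')\neq0$, so only finitely many classes occur. Choose a representative $(d,a')$ of each class. By Lemma \ref{link} again, the members of this class with first entry $e$ correspond to the $c\in\ZZ_\sigma$ with $w(c)+\tau=e$, where $\sigma$ and $\tau$ are attached to $(d,a')$. List the pair $(\sigma,\tau)$ exactly $\dim_kN_d(a')$ times. The formula follows.
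\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Apply Proposition \ref{count} to
\begin{equation}\label{Ext}
N=\bigoplus_d\Ext^j_{A_\p}(k(\p),(M_d)_\p),
\end{equation}
which is Eulerian by \ref{functor}.
\end{proof}

\section{Infinite generation and Bass numbers}

In this section the grading is standard and $m\geq2$.

\begin{lemma}\label{middle}
Let $N$ be an Eulerian $\D$-module over a field $k$, as in Proposition \ref{count}. If some $N_n$ is finite dimensional, then $N_d=0$ for $-m<d<0$.
\end{lemma}

\begin{proof}
Let $-m<d<0$. Since $d\preceq n$, Proposition \ref{count} expresses $\dim_kN_d$ as a sum of cardinalities of \emph{finite} sets $\{c\in\ZZ_\sigma\mid\sum c_i+\tau=d\}$. We show that each such set is empty.

If all $\sigma_i$ equal $+$, or all equal $-$, then $\tau=0$ and the set is empty. In every other case there are $i\neq j$ with $\sigma_i\in\{+,*\}$ and $\sigma_j\in\{-,*\}$. The set is then stable under adding $\epsilon_i-\epsilon_j$. Being finite, it is empty.
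\end{proof}

\begin{proposition}\label{split}
Let $N$ be an Eulerian $R$-module with $N_d=0$ for $-m<d<0$. Then $N\cong(R\otimes_AN_0)\oplus(\HH\otimes_AN_{-m})$ as graded $R$-modules.
\end{proposition}

\begin{proof}
As $m\geq2$, the groups $N_{\leq-m}$ and $N_{\geq0}$ are $R$-submodules, and $N$ is their direct sum. The bases in \ref{D} show that
\[
\ZZ[X]\cong\D\Big/\sum_{\beta\neq0}\D\partial^{[\beta]}\qquad\text{and}\qquad H^m_{(X)}(\ZZ[X])\cong\D\Big/\sum_i\D X_i .
\]
The second module is generated by the class of $(X_1\cdots X_m)^{-1}$, of degree $-m$.

Each $X_i$ kills $N_{-m}$. So there is a graded map $\phi\colon\HH\otimes_AN_{-m}\rt N$, linear over $\D$ and $A$, which is bijective in degree $-m$. Its kernel and cokernel are Eulerian and vanish in degree $-m$. By Theorem \ref{key} they vanish in all degrees $\leq-m$. Thus $\phi$ is an isomorphism onto $N_{\leq-m}$.

The cokernel $N'$ of $\phi$ is Eulerian, and it is isomorphic to $N_{\geq0}$ as an $R$-module. It vanishes in negative degrees, so $\partial^{[\beta]}N'_0=0$ for $\beta\neq0$. Hence the multiplication map $R\otimes_AN'_0\rt N'$ is $\D$-linear. Its kernel and cokernel vanish in degrees $\leq 0$, and so they are zero by Theorem \ref{key}.
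\end{proof}

\begin{proof}[Proof of Theorem \ref{inf-gen}]
Let $-m<d<0$. By Corollary \ref{rigid-std}, $M_d$ is finitely generated. For each prime $\p$ of $A$, Lemma \ref{middle} applies to $M\otimes_Ak(\p)$ and gives $M_d\otimes_Ak(\p)=0$. By Nakayama's lemma $M_d=0$. Now use Proposition \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bass}]
Suppose that some $\mu(n)$ is finite, and let $N$ be as in \eqref{Ext}. It is an Eulerian module over $k(\p)[X_1,\ldots,X_m]$. By Lemma \ref{middle}, Proposition \ref{split} applies to $N$. It remains to note that $R_d$ is free of rank $\binom{d+m-1}{m-1}$ for $d\geq0$, and that $\HH_d$ is free of rank $\binom{-d-1}{m-1}$ for $d\leq-m$.
\end{proof}

\section{Tameness and associated primes for regular rings}

We first show that vanishing is rigid on a hypersurface of degree zero, although $\D$ does not act on it.

\begin{proposition}\label{deg0}
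Let $S$ be an Eulerian ring, let $g\in S_0$ be a non-zero-divisor, and let $J$ be a finitely generated homogeneous ideal. If $d\preceq e$ and $H^i_J(S/gS)_e=0$, then $H^i_J(S/gS)_d=0$.
\end{proposition}

\begin{proof}
The modules $N=H^i_J(S)$ and $N'=H^{i+1}_J(S)$ are Eulerian by Proposition \ref{lc}. For each $c\in G$ there is an exact sequence
\[
0\rt N_c/gN_c\rt H^i_J(S/gS)_c\rt(0:_{N'_c}g)\rt0 .
\]
So $g$ is surjective on $N_e$ and injective on $N'_e$. Take $P_j,Q_j$ as in Theorem \ref{key}, and choose $\rho$ so that Lemma \ref{order} holds for all of them.

Let $u\in N_d$. Then $Q_ju\in N_e=g^{1+\rho}N_e$, so $u=\sum P_jQ_ju$ lies in $gN$. Thus $N_d=gN_d$.

Let $u\in N'_d$ with $gu=0$. Then $Q_ju\in N'_e$ is killed by $g^{1+\rho}$, so it is zero. Thus $u=\sum P_jQ_ju=0$.

The exact sequence for $c=d$ now gives the result.
\end{proof}

\begin{s}\label{local}
\textbf{The local situation:} Let $B$ be a $\ZZ^r$-graded Noetherian regular domain such that $(B_0,\q,k)$ is local. Suppose $B=B_0[y_1,\ldots,y_n]$, with $y_j$ homogeneous of degree $u_j\neq0$. Each $B_d$ is a finitely generated $B_0$-module, because the ideal $B_dB$ is finitely generated.

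The homogeneous non-units generate an ideal $\m$ with $\m_0=\q$, and $\m$ contains every proper homogeneous ideal. It is generated by $\q$ and the $y_j$ that are not units. The degrees of the homogeneous units form a group $\Gamma$, generated by the degrees of those $y_j$ that are units. Choose homogeneous units $t_1,\ldots,t_s$ whose degrees form a prescribed basis of $\Gamma$. Then $B/\m=k[t_1^{\pm1},\ldots,t_s^{\pm1}]$. So $\m$ is prime, and every graded $B/\m$-module is free.

From the generators of $\m$ just described, select a basis $z_1,\ldots,z_a,x_1,\ldots,x_b$ of $\m/\m^2$ over $B/\m$, with $z_i\in\q$ and with the $x_i$ among the $y_j$. If $\charac k=p$ and $p\notin\m^2$, we take $z_1=p$. We then have
\begin{equation}\label{gr}
\gr_\m B=k[T_1^{\pm1},\ldots,T_s^{\pm1}][Z_1,\ldots,Z_a,X_1,\ldots,X_b],
\end{equation}
where the capital letters are the initial forms of the corresponding elements. Indeed the right side maps onto the left. The map becomes injective after tensoring with the fraction field of $B/\m$, since $B_\m$ is regular. Hence it is injective.

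Put $\wh B=B\otimes_{B_0}\wh{B_0}$, where $\wh{B_0}$ is the $\q$-adic completion. If $B_0$ contains a field, let $V\cong k$ be a coefficient field of $\wh{B_0}$. Otherwise $\charac k=p$. In that case let $V$ be a complete discrete valuation ring with maximal ideal $pV$ and residue field $k$, with a map $V\rt\wh{B_0}$ inducing the identity on $k$. See \cite[\S\S28--29]{Mat}.

Give each of the variables $Z_i,X_i,T_i$ the degree of the corresponding element of $B$. Let $S_d$ be the set of all formal sums, possibly infinite,
\[
\sum c_{\gamma\alpha\delta}\,Z^\gamma X^\alpha T^\delta,\qquad c_{\gamma\alpha\delta}\in V,\quad\gamma\in\NN^a,\ \alpha\in\NN^b,\ \delta\in\ZZ^s,
\]
of monomials of degree $d$. Call $|\gamma|+|\alpha|$ the \emph{order} of such a monomial. The degrees of the $T_i$ are linearly independent, so there are only finitely many monomials of given degree and order. The sum $S=\bigoplus_dS_d$ is a subring of the domain $V[T^{\pm1}][[Z,X]]$.

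Let $w$ be the list of degrees of $X_1,\ldots,X_b,T_1,\ldots,T_s$. The ring $\D$ in these $b+s$ variables acts on $S$ term by term, and the action is $V[[Z]]$-linear. With this action $S$ is an Eulerian ring, graded by the group that $w$ generates.
\end{s}

\begin{lemma}\label{cohen}
(with hypotheses as in \ref{local}). If $B_0$ contains a field, then $\wh B\cong S$ as graded rings. Otherwise $\wh B\cong S/gS$ for some non-zero $g\in S_0$. If in addition $p\notin\m^2$, or $B$ is $\NN^r$-graded, then we may take $g\in V[[Z]]$.
\end{lemma}

\begin{proof}
We first compare two filtrations of $B_d$. Clearly $\q^hB_d\subseteq(\m^h)_d$. Conversely, fix $c$. The powers of $\m$ intersect in zero in $B/\q^cB$, by the Artin--Rees lemma and the graded Nakayama lemma. The component $(B/\q^cB)_d$ has finite length. Hence $(\m^h)_d\subseteq\q^cB_d$ for $h\gg0$.

It follows that $\wh B_d$ is complete and separated for the filtration $(\m^h\wh B)_d$. Moreover $\wh B/\m^h\wh B=B/\m^h$, so the associated graded ring of $\wh B$ is \eqref{gr}. Substituting $z,x,t$ for $Z,X,T$ therefore defines a graded homomorphism $\pi\colon S\rt\wh B$.

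Fix a set of representatives of $k$ in $V$ containing $0$ and $1$. Call a series \emph{reduced} if all its coefficients lie in this set. By \eqref{gr} and successive approximation, every element of $(\m^h\wh B)_d$ is the image of a reduced series in $S_d$ whose terms have order $\geq h$. Also by \eqref{gr}, a non-zero reduced series has non-zero image. If $V$ is a field, then every series is reduced, and so $\pi$ is bijective.

Otherwise write $p=\pi(f)$, with $f\in S_0$ reduced and with all terms of order $\geq1$. Put $g=p-f$. Then $g\neq0$ and $\pi(g)=0$. Let $F\in S_d$, and write a coefficient of $F$ as $c_0+pc_1$, with $c_0$ a representative. Subtract $gc_1$ times the corresponding monomial. This replaces the coefficient by $c_0$, and otherwise changes only terms of higher order. Proceeding order by order, we obtain $F=gF'+F''$ with $F',F''\in S_d$ and $F''$ reduced. If $\pi(F)=0$, then $F''=0$. Thus $\ker\pi=gS$.

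If $p\notin\m^2$, then $z_1=p$ and we may take $f=Z_1$. If $B$ is $\NN^r$-graded, then $s=0$ and $S_0=V[[Z]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame} and Theorem \ref{ass}(1)]
We may discard the generators of degree zero. For each subset $U\subseteq\{1,\ldots,n\}$ fix a basis of the group $\sum_{j\in U}\ZZ u_j$. Consider the lists $w$ that consist of a sublist of $u_1,\ldots,u_n$ followed by one of these bases, and that generate $\ZZ^r$. There are finitely many. Let $\C'$ be the union of the corresponding families $\C(w)$. If $d,e$ are as in the theorem, then $d\preceq e$ for each such $w$.

Fix a prime $\q$ of $B_0$. To decide whether $\q$ is in the support of a component, or is associated to it, we may localize $B_0$ at $\q$. We are then in the situation of \ref{local}, and we use the fixed basis of $\Gamma$. The list $w$ that arises there generates $\ZZ^r$. Indeed $\wh B$ is a graded quotient of $S$, and it is non-zero in each degree $u_j$. So $d\preceq e$ for this $w$.

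Lift homogeneous generators of $I$ to $S$, and let $J$ be the ideal generated by the lifts. By flat base change,
\[
H^i_I(B)_c\otimes_{B_0}\wh{B_0}\cong H^i_J(\wh B)_c\qquad\text{for all } c\in\ZZ^r .
\]
By faithful flatness, $\q$ lies in the support of $H^i_I(B)_c$ if and only if $H^i_J(\wh B)_c\neq0$. Suppose that $H^i_J(\wh B)_e=0$. If $\wh B\cong S$, then $H^i_J(\wh B)_d=0$ by Proposition \ref{lc} and Theorem \ref{key}. If $\wh B\cong S/gS$, the same conclusion holds by Proposition \ref{deg0}. This proves the inclusion of supports.

Let $r=1$. A submonoid that generates $\ZZ$ as a group is either $\ZZ$ or a cofinite subset of $\NN$ or of $-\NN$. So all sufficiently large integers lie in the same members of $\C'$, and so do all sufficiently negative integers. This completes the proof of Theorem \ref{tame}.

Now assume the hypothesis of Theorem \ref{ass}(1). By Lemma \ref{cohen}, either $\wh B\cong S$, or $\wh B\cong S/gS$ with $g\in V[[Z]]$. Such a $g$ commutes with $\D$. So in both cases $\wh B$ is an Eulerian $S$-module. Let $J'\subseteq S$ be generated by lifts to $S_0$ of finitely many generators of $\q$. By Proposition \ref{lc}, the module $N=H^0_{J'}(H^i_J(\wh B))$ is Eulerian. By flat base change,
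\[
N_c\cong H^0_\q(H^i_I(B)_c)\otimes_{B_0}\wh{B_0}.
\]
As $\q$ is the maximal ideal of $B_0$, it is associated to $H^i_I(B)_c$ exactly when $N_c\neq0$. By Theorem \ref{key}, $N_d\neq0$ implies $N_e\neq0$.
\end{proof}

\section{Toric rings and hypersurfaces}

\begin{proof}[Proof of Theorem \ref{singular}(1)]
Grade $R=A[X_1,\ldots,X_m]$ by $G=\ZZ^m/\ker\gamma$, and identify $\gamma(L)$ with the subgroup $L/\ker\gamma$ of $G$. Then $T=\bigoplus_{d\in\gamma(L)}R_d$. For homogeneous $f\in T$ and $d\in\gamma(L)$ we have $(T_f)_d=(R_f)_d$. Hence $H^i_I(T)_d=H^i_{IR}(R)_d$ for $d\in\gamma(L)$. In all other degrees $H^i_I(T)$ vanishes.

Take as parts the intersections of the blocks of $G$ with $\gamma(L)$, together with the complement of $\gamma(L)$ in $\ZZ^r$. These sets are semilinear, because semilinear subsets of a finitely generated abelian group are closed under intersection and complement \cite{ES}. Now apply Theorem \ref{rigid}.
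\end{proof}

For hypersurfaces we use the following lemma.

\begin{lemma}\label{ends}
Let the grading be standard and let $N$ be Eulerian.
\begin{enumerate}[\rm (a)]
\item If $n\neq0$, then $N_n=\sum_iX_iN_{n-1}$.
\item If $n\neq-m$, then no non-zero element of $N_n$ is killed by all the $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an element $u$ of an abelian group satisfies $(1+\xi)^hu=u$ with $h\neq0$. Then $(1+\xi)^{|h|}u=u$, and the coefficient of $\xi^{|h|}$ shows that $u=0$.

By \eqref{Psi}, the series $\Psi=\sum_\beta\xi^{|\beta|}X^\beta\partial^{[\beta]}$ acts on $N_n$ as $(1+\xi)^n$. Modulo $\sum X_iN$ it acts as the identity. This proves (a).

If $X_iu=0$ for all $i$, then \eqref{rel} gives $X^\beta\partial^{[\beta]}u=(-1)^{|\beta|}u$. So $\Psi u=(1+\xi)^{-m}u$. If $u\in N_n$, we get $(1+\xi)^{n+m}u=u$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}(2)]
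Let $N$ be the cokernel of $f$ on $H^i_I(R)$, and let $N'$ be the kernel of $f$ on $H^{i+1}_I(R)$. There are exact sequences
\[
0\rt N_n\rt H^i_I(R/fR)_n\rt N'_{n-\deg f}\rt0 .
\]
So it suffices to show that $N$ and $N'$ are tame. By Lemma \ref{ends}(a), $N_{n-1}=0$ implies $N_n=0$ for $n\neq0$. By Lemma \ref{ends}(b), $N'_{n+1}=0$ implies $N'_n=0$ for $n\neq-m$. For each of the two modules, vanishing is thus monotone in $n$ for $n\gg0$ and for $n\ll0$. So it is eventually constant in both directions.
\end{proof}

\section{Examples and proof of Theorem \ref{ass}(2)}

\begin{example}
Let $G=\ZZ$ and let $w_1,\ldots,w_m$ be positive integers with greatest common divisor $1$. Let $\Sigma$ be the monoid they generate. Then $\C(w)$ consists of $\Sigma$, $-\sum w_i-\Sigma$ and $\ZZ$. So there are at most three blocks. For example, take $w=(2,3)$. Over any ring, if $M_1\neq0$, then $M_d\neq0$ for all $d\in\ZZ$.
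\end{example}

\begin{example}
Two questions at the end of \cite[\S7]{P1} (arXiv version) ask whether $M$ can be non-zero exactly in the degrees $d\geq0$ and $d\leq-m$ when $A$ is regular local, or regular of dimension at most $m$. Both answers are positive.

Let $m\geq2$, let $(A,\n)$ be regular local of dimension $m$, and let $I=\n R\cap(X_1,\ldots,X_m)$. The sum of these two ideals is generated by a regular sequence of length $2m>m+1$. So the Mayer--Vietoris sequence gives $H^m_I(R)\cong(R\otimes_AH^m_\n(A))\oplus\HH$.
\end{example}

\begin{example}\label{ex-bass}
Ma \cite{Ma} constructs a ramified regular local ring $A$ and an ideal $J$ such that $H^6_J(A)$ has infinite dimensional socle. For $M=H^6_{JR}(R)=R\otimes_AH^6_J(A)$ with the standard grading, the zeroth Bass number at the maximal ideal is infinite for $d\geq0$ and zero for $d<0$. So the dichotomy of \cite{P1}, that the Bass numbers are finite in all degrees or in none, fails for ramified regular base rings.
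\end{example}

\begin{proof}[Proof of Theorem \ref{ass}(2)]
Let $A=\ZZ_2[[z_1,\ldots,z_6]]$, and let $\aF$ be the monomial ideal of the six-vertex triangulation of the real projective plane. We use the following facts from \cite[Proposition 4.5 and Remark 4.3]{DSZ}, as recalled in \cite{Ma}. The module $E=H^4_\aF(A)$ is the injective hull of the residue field over $A/2A$, and $H^5_\aF(A)=0$.

Grade $S=A[s,t,x,y,u,v]$ by
\[
\deg A=\deg s=\deg t=0,\qquad\deg x=\deg y=1,\qquad\deg u=\deg v=-1 .
\]
Katzman's polynomial $f=sx^2v^2-(s+t)xyuv+ty^2u^2$ has degree zero. Put $B'=S/(2-f)$. Let $B$ be obtained from $B'$ by localizing $B'_0$ at the maximal ideal
\[
\q=(2,z_1,\ldots,z_6,s,t,xu,xv,yu,yv).
\]
Every proper homogeneous ideal of $B$ lies in $\m=(\q,x,y,u,v)$. The ring $B_\m$ is regular, because $2-f$ is part of a regular system of parameters of the corresponding localization of $S$. Hence $B$ is a regular domain; see \cite[Exercise 2.2.24]{BH}.

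Let $I=\aF+(x,y)$. The module $W=H^2_{(x,y)}(\ZZ[s,t,x,y,u,v])$ is free over $\ZZ[s,t]$ on the monomials $u^iv^jx^{-a}y^{-b}$, with $i,j\geq0$ and $a,b\geq1$. The K\"unneth formula gives $H^6_I(S)=E\otimes_\ZZ W$ and $H^7_I(S)=0$. Since $2E=0$, it follows that
\[
H^6_I(B')\cong E\otimes_{\FF_2}N,\qquad\text{where } N=W/(2,f)W .
\]
Each $N_d$ is a finitely generated module over $C=\FF_2[s,t]$, and it is graded by the degree in $s,t$. So its associated primes are finite in number and contained in $(s,t)$.

Every element of $E\otimes N_d$ is killed by a power of $(2,z_1,\ldots,z_6,xu,xv,yu,yv)$, and the quotient of $B'_0$ by this ideal is $C$. So localizing $E\otimes N_d$ at $\q$ amounts to localizing it at $(s,t)$. Thus $H^6_I(B)_d$ is, as a $C$-module, a direct sum of copies of $(N_d)_{(s,t)}$. Its associated primes over $C$ are therefore those of $N_d$.

These primes are the contractions to $C$ of the associated primes over $B_0/2B_0$; see \cite[\S12]{P1}. So the finite set $\Ass_CN_d$ is determined by $\Ass_{B_0}H^6_I(B)_d$. It remains to show that $\bigcup_d\Ass_CN_d$ is infinite. This is Katzman's computation \cite{Ka}, which we recall.

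Give $u^iv^jx^{-a}y^{-b}$ the tridegree $(i+j,\,a+b,\,i-a)$. Multiplication by $f$ has tridegree $(2,-2,2)$. Fix $n\geq1$. The monomials of tridegree $(n+1,n+1,0)$ are $e_1,\ldots,e_n$, and those of tridegree $(n-1,n+3,-2)$ are $e'_0,\ldots,e'_{n-1}$, where the subscript is the exponent of $u$. With $e_0=e_{n+1}=0$ we have
\[
fe'_i=se_i-(s+t)e_{i+1}+te_{i+2}.
\]
This tridiagonal matrix has determinant $\pm(s^{n+1}-t^{n+1})/(s-t)$. Its cokernel over $C$ is a direct summand of $N_{-2n-2}$. So each irreducible factor of the determinant generates an associated prime of $N_{-2n-2}$. As $n$ varies, infinitely many irreducible factors occur.
\end{proof}

\end{document}
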